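\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RS}{\mathsf{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ord}[1]{\langle #1\rangle}
\newcommand{\rnd}{\mathrm{round}}
\newcommand{\midd}{\mathrm{mid}}

\title{Randomized Out-of-Order Membership in Regular Languages:\\
Infinitely Many Regimes and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In out-of-order membership, an algorithm receives the letters of a word of
length $n$, with their positions, in an adversarial order, and must decide
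whether the word belongs to a fixed regular language. Amarilli, Labbe and
Paperman introduced the problem, proved a space trichotomy for monoids, and
asked about randomized algorithms.

We show that the randomized space complexity of regular languages has neither a
finite nor an effective classification. For every rational $\alpha>1$, some
regular language has complexity $\Theta((\log n/\log\log n)^\alpha)$, and there
are also infinitely many polynomial regimes. Given a finite automaton whose
language is promised to have complexity $O(\log n)$ or $\Omega(\sqrt n)$, it is
undecidable which case holds. Both results come from a construction that turns
any Diophantine equation into a regular language whose complexity follows the
size of the solutions.

For irreducible languages, which are the walk labels of a strongly connected
automaton, we do obtain a dichotomy. The complexity is $O(\log n)$ if the
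language is captured by linear equations over Abelian groups, and
$\Omega(\sqrt n)$ otherwise. All these lower bounds rest on a new lemma: on
suitable streams, every small-space algorithm behaves like a linear sketch, even
though each position is streamed only once.
\end{abstract}

\section{Introduction}

A finite automaton needs only constant memory, provided that it sees its input
from left to right. When the input is assembled from network packets or from the
outputs of parallel workers, the order is not under our control. Amarilli, Labbe
and Paperman~\cite{ALP} model this by the \emph{out-of-order membership problem}
for a regular language $L$. The length $n$ of a word $w$ is known, the pairs
$(i,w[i])$ arrive once each in an arbitrary order, and the task is to decide
whether $w\in L$ using little memory.

They study deterministic algorithms. Their main theorem says that evaluating
products in a finite monoid, which corresponds to languages with a neutral
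letter, takes constant, logarithmic or linear space. They also characterize the
semigroups that need only constant space. Among their open questions are the
randomized complexity of the problem, and the complexity of finding the regime of
a language given by an automaton. We address these two questions together.

For monoids, randomization changes nothing. The two fooling sets of
\cite[Section~3]{ALP} are reductions from Greater-Than and Index, and these
problems remain hard for randomized one-way protocols~\cite{MNSW,KNR}. Without a
neutral letter, randomization can save an exponential amount of space: the
language $(aa+bb)^*$ is an equality test, so a fingerprint suffices. One might
expect a short list of regimes, with one more class for languages of this kind.
We prove that no such list exists.

\paragraph*{Related work.}
Regular languages fall into finitely many classes for many complexity measures.
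Examples are deterministic and randomized two-party communication in the model of
Tesson and Th\'erien~\cite{TT}, quantum query complexity~\cite{AGS}, property
testing~\cite{BFM}, and, up to a $\log\log n$ factor, circuit size~\cite{GM}. The
closest case is the sliding window model, where regular languages have three
deterministic and four randomized space regimes~\cite{GHLMS}. Infinite
hierarchies appear there for context-free languages~\cite{GJL}.

Our lower bound method is related to the simulation of turnstile streaming
algorithms by linear sketches, due to Li, Nguyen and Woodruff~\cite{LNW} and, for
modular updates, to Hosseini, Lovett and Yaroslavtsev~\cite{HLY}. These
simulations update each coordinate many times, and Kallaugher and Price~\cite{KP}
showed that the equivalence can fail on restricted streams. In our setting a
position is written once and never erased, so a different argument is needed. One
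of its ingredients is the information argument for disjointness of Bar-Yossef,
Jayram, Kumar and Sivakumar~\cite{BJKS}. The algebraic condition in our dichotomy
is akin to the Abelian embeddings of Bhangale, Khot and Minzer~\cite{BKM}.

Finally, we encode Diophantine equations by sums of positions. Such sums are used
as an algorithmic tool in~\cite{ALP}. The encoding is in the spirit of
undecidability proofs for rational subsets of nilpotent groups~\cite{Loh}.

\paragraph*{Contributions.}
Section~\ref{sec:problem} defines the model and gives a logarithmic-space
algorithm for any set of words defined by linear equations over Abelian groups.

Section~\ref{sec:lin} proves a converse, the \emph{linearization lemma}
(Lemma~\ref{lem:lin}). Cut a word into $N$ factors of equal length, all but one
of which come from a fixed legal set. An algorithm with $o(\sqrt N)$ bits then
sees the remaining factor only modulo the lattice spanned by differences of legal
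factors. The lemma gives lower bounds that no fixed two-party partition of the
positions can give (Example~\ref{ex:group}).

Section~\ref{sec:irr} deduces the dichotomy for irreducible languages
(Theorem~\ref{thm:irr}).

Section~\ref{sec:general} contains our main results. To every integer polynomial
we associate a regular language over $\{0,1\}$ whose complexity is governed by
the zeros of the polynomial (Theorem~\ref{thm:main}). This yields a dense family
of tight regimes (Corollary~\ref{cor:regimes}) and the undecidability of the
classification (Theorem~\ref{thm:undec}). Table~\ref{tab:summary} gives a
summary, and Section~\ref{sec:conc} lists what remains open.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Class} & \textbf{Randomized space} & \textbf{Reference}\\
\midrule
Monoids & $O(1)$, $\Theta(\log n)$ or $\Theta(n)$ & \cite{ALP} and the remark above\\
Irreducible languages & $O(\log n)$ or $\Omega(\sqrt n)$ & Theorem~\ref{thm:irr}\\
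All regular languages & infinitely many regimes & Corollary~\ref{cor:regimes}\\
 & $O(\log n)$ versus $\Omega(\sqrt n)$ is undecidable & Theorem~\ref{thm:undec}\\
\bottomrule
\end{tabular}
\caption{Randomized space complexity of out-of-order evaluation and membership.}
\label{tab:summary}
\end{table}

\section{Problem Statement and First Results}
\label{sec:problem}

In this section we fix the model and give the basic upper bound. We write
$[n]=\{1,\dots,n\}$.

\paragraph*{Problem statement.}
An algorithm with $s$ bits for words of length $n$ over $\Sigma$ has at most
$2^s$ states. On receiving a pair $(i,a)\in[n]\times\Sigma$ it moves to a new
state, possibly at random. At the end it answers according to its state. As
in~\cite{ALP}, only the memory kept between two letters is counted, and the
transitions may depend on $n$ in any way. The algorithm \emph{decides} $L$ if,
for every word and every order fixed in advance, it is correct with probability
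at least $2/3$. Let $\RS_L(n)$ be the least $s$ for which this is possible.
Unless stated otherwise, $\Omega$ refers to all sufficiently large $n$.

A \emph{machine} is a deterministic algorithm. Its transitions are defined on all
sequences of pairs, and $\sigma\cdot z$ is the state reached from $\sigma$ on the
sequence $z$. Each position arrives once, so all coins can be tossed in advance,
one outcome for each position, letter and state. A randomized algorithm is
therefore a distribution over machines with $2^s$ states. Our lower bounds hold
for every such distribution, that is, even if storing the random bits is free.

\paragraph*{Affine closure.}
We identify a word $w\in\Sigma^m$ with the set $\{(i,w[i]):i\in[m]\}$, and sets
with their indicator vectors. For $C\subseteq\Sigma^m$, let
$\Lambda(C)\subseteq\ZZ^{[m]\times\Sigma}$ be the group generated by the
differences $r-r'$ with $r,r'\in C$. The \emph{affine closure} of $C$ is
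\[
 \overline C=\{w\in\Sigma^m : w-r\in\Lambda(C)\text{ for some }r\in C\}.
\]
Equivalently, $w\in\overline C$ if $w$ satisfies every equation
$\sum_i\phi_i(w[i])=g$ over an Abelian group that holds on all of $C$. (For one
direction, take the group $\ZZ^{[m]\times\Sigma}/\Lambda(C)$.) In particular, the
solution set of a system of such equations is its own closure.

\paragraph*{Logarithmic upper bound.}
The next lemma is ordinary fingerprinting, with the seed shortened as in Newman's
theorem~\cite{New}.

\begin{lemma}\label{lem:hash}
Fix $\Sigma$ and $\varepsilon>0$. For every $C\subseteq\Sigma^n$, there is an
algorithm with $O(\log n)$ bits that always accepts the words of $\overline C$,
and accepts any other word with probability at most $\varepsilon$.
\end{lemma}

\begin{proof}
We may assume that $C$ contains a word $r$. Let $\chi$ be a uniformly (Haar)
random homomorphism $\ZZ^{[n]\times\Sigma}\to\mathbb R/\ZZ$ that vanishes on
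$\Lambda(C)$. If $w\in\overline C$ then $\chi(w-r)=0$. Otherwise
$\EE\cos(2\pi\chi(w-r))=0$, so $\chi(w-r)$ is at distance at least $1/6$ from $0$
with probability at least $1/3$. By the Chernoff bound and a union bound over
$\Sigma^n$, there is a list of $O(n)$ such homomorphisms in which, for every
$w\notin\overline C$, at least a quarter have this property.

The algorithm stores a random index into the list. It adds up modulo $1$ the
values $\chi(i,w[i])-\chi(i,r[i])$, each rounded to the nearest multiple of
$1/(20n)$. It accepts if the sum is within $1/12$ of $0$. The total rounding
error is at most $1/40$, so members are accepted and other words are rejected
with probability at least $1/4$. A constant number of independent copies gives
error $\varepsilon$.
\end{proof}

\begin{example}
The words of length $n$ in $(aa+bb)^*$ form an affinely closed set, so this
language has randomized complexity $O(\log n)$. A deterministic algorithm needs
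$n/2$ bits after reading the odd positions.
\end{example}

\section{Linearizing Out-of-Order Algorithms}
\label{sec:lin}

In this section we prove the lemma behind all our lower bounds. In the
applications, the word is cut into factors of equal length, called
\emph{gadgets}, and a \emph{token} is a letter together with its offset in a
gadget.

\paragraph*{Statement.}
Let $T$ be a nonempty finite set of tokens. Let $R$ be a family of subsets of
$T$, the \emph{legal contents}, whose union is $T$. For $x,x'\in\ZZ^T$, write
$x\equiv_q x'$ if $x-x'$ is a sum of at most $q$ vectors $r-r'$ with $r,r'\in R$.

A \emph{template} $\Theta$ on $N$ gadgets consists of a \emph{target}
$\iota\in[N]$, a legal content for every other gadget, and a linear order on
$[N]\times T$. For $v\subseteq T$, give the target the content $v$, and let
$\Theta[v]$ be the stream that lists, in this order, all pairs $(b,\tau)$ such
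that $\tau$ is in the content of gadget $b$. We write $\|P-P'\|$ for the total
variation distance.

\begin{lemma}[Linearization]\label{lem:lin}
There is an absolute constant $c_0$ such that, for all $T,R$ and all integers
$q,h\ge1$, some random template $\Theta$ on $h^2$ gadgets has the following
property. Take any machine with at most $2^s$ states. Let $\Pi(v)$ be the joint
law of the target and of the state reached on $\Theta[v]$, and put
\[
 \kappa=|T|+|R|+q,\qquad \varepsilon=\kappa^{c_0}\sqrt{s/h}.
\]
Then there is a public-coin protocol with the following properties.
\begin{itemize}
\item Alice holds $w\subseteq T$ and Bob holds $u\in\{-1,0,1\}^T$. Alice sends
one state to Bob.
\item Bob outputs a gadget, determined by the public coins, and a state.
\item For every $v\subseteq T$ with $v\equiv_q w+u$, the law of the output is
within distance $\varepsilon$ of $\Pi(v)$.
\end{itemize}
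In particular, if $v,w\subseteq T$ and $v\equiv_q w$, then
$\|\Pi(v)-\Pi(w)\|\le2\varepsilon$.
\end{lemma}

The last sentence follows by taking $u=0$. Note that the template does not depend
on the machine.

A linear sketch that takes the same value on all legal contents has such a
protocol, since each player can add in their own vector. For a general machine,
we look at what its state says about the \emph{rest of the stream}. Information
about a given part of the future can only decrease, so during a typical round
almost none is lost. What remains after that round then depends neither on the
order of the round, nor on which legal content the target has. This freedom lets
us build \emph{registers}: groups of other gadgets that can absorb a token of the
target and later give it back. With registers we can carry out the additions and
subtractions in $\equiv_q$.

In the rest of the section, $k=|T|$ and $\delta=\sqrt{s/h}$. A quantity is
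\emph{small} if it is at most $\kappa^{O(1)}\delta$, with an absolute constant in
the exponent. A sum of $\kappa^{O(1)}$ small quantities is small.

\paragraph*{Hiding one gadget among many.}
Consider a block of $h$ gadgets. Draw $D\in T^h$, $X\in\{0,1\}^h$ and $i\in[h]$
uniformly and independently, and let
\[
 Z=\{(b,D_b):X_b=1\}.
\]
For $w\subseteq T$, let $Z_{i\to w}$ be obtained from $Z$ by replacing the tokens
of gadget $i$ by those of $w$. \emph{Column} $\tau$ of a set
$Z'\subseteq[h]\times T$ is $\{b:(b,\tau)\in Z'\}$. A function of $Z'$ is
\emph{rectangular} if each of its fibers is defined by a conjunction of
conditions on single columns. The following claim is a version of the argument
of~\cite{BJKS}.

\begin{claim}\label{clm:hide}
Let $\Gamma$ be rectangular with at most $2^c$ values. Given $i$ and $D$, let
$P_w$ be the law of $\Gamma(Z_{i\to w})$. Then, for every $w\subseteq T$,
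\[
 \EE_{i,D}\|P_w-P_\emptyset\|\le k\sqrt{2c/h}.
\]
\end{claim}

\begin{proof}
Given $i$ and $D$, the columns are independent. Hence $P_w(\gamma)$ is a product
over $\tau\in T$ of factors that depend only on $\gamma$, on $\tau$, and on
whether $\tau\in w$. Wherever $P_\emptyset>0$, this gives
\[
 \frac{P_w}{P_\emptyset}=\prod_{\tau\in w}\frac{P_{\{\tau\}}}{P_\emptyset}
 \ \ge\ 1-\sum_{\tau\in T}\Bigl(1-\frac{P_{\{\tau\}}}{P_\emptyset}\Bigr)_+ .
\]
Multiplying by $P_\emptyset$ and summing over $\gamma$, we get
$\|P_w-P_\emptyset\|\le\sum_\tau\|P_{\{\tau\}}-P_\emptyset\|$.

The bits $X_b$ are independent given $D$, so
$\sum_b I(\Gamma(Z);X_b\mid D)\le c$. For fixed $i$ and $D$, the laws of
$\Gamma(Z)$ given $X_i=0$ and given $X_i=1$ are $P_\emptyset$ and $P_{\{D_i\}}$.
By Pinsker's inequality, the mutual information between $\Gamma(Z)$ and $X_i$ is
at least $\frac12\|P_{\{D_i\}}-P_\emptyset\|^2$. Thus
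$\EE\|P_{\{D_i\}}-P_\emptyset\|\le\sqrt{2c/h}$. The claim follows because $D_i$
is uniform and the laws $P_w$ do not depend on it.
\end{proof}

\paragraph*{The template.}
For $A,Z'\subseteq[h]\times T$, let $\ord{Z'}_A$ be the stream whose \emph{first
part} lists $Z'\cap A$ and whose \emph{second part} lists $Z'\setminus A$. Each
part is sorted by token, and then by gadget. We write $\ord{Z'}$ for
$\ord{Z'}_\emptyset$.

Let $Q=2q+6$. Give each gadget $b$ of the block an independent uniform
\emph{label} $\lambda_b\in\{0,\dots,Q\}$, and let $S_p$ be the set of gadgets
with label $p$. We use the following $kQ+1$ sets $A_\alpha$:
\[
 A_0=S_0\times T,\qquad A_{\tau,p}=S_p\times\{\tau\}\quad(\tau\in T,\ p\in[Q]).
\]
Define $A^i_\alpha$ in the same way, with $i$ added to the set $S_0$ or $S_p$
involved. So $A^i_\alpha$ is $A_\alpha$ conditioned on one value of $\lambda_i$,
an event of probability $1/(Q+1)$.

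For each $\tau$, fix $r^\tau\in R$ with $\tau\in r^\tau$. A \emph{plan} for a
block splits the tokens of its gadgets into two streams, a \emph{preamble} and a
\emph{round}. To draw a random plan, draw $D,X,i,\lambda$, and choose uniformly
one of the following $kQ+2+|R|$ options.
\begin{itemize}
\item Each gadget $b$ has content $r^{D_b}$. The round is $\ord{Z}$ or one of the
streams $\ord{Z}_{A_\alpha}$.
\item For one $r\in R$, gadget $i$ has content $r$, and each $b\ne i$ has content
$r^{D_b}$. The round is $\ord{Z_{i\to r}}$.
\end{itemize}
The preamble lists all remaining tokens in a fixed order. For given
$D,X,i,\lambda$, all options of the first kind have the same preamble, and so do
all options of the second kind.

We use $h$ blocks with independent random plans $W_1,\dots,W_h$. The
\emph{reference stream} consists of all the preambles, followed by the rounds of
blocks $1,\dots,h$.

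The template is obtained by changing one uniformly random block $j$. For this
block we draw $D,X,i,\lambda$, use the preamble of the second kind, and use the
round $\ord{Z_{i\to v}}_{A^i_0}$. The target is gadget $i$ of block $j$.

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Fix a machine, and fix a legal content $r_*$.

\medskip\noindent\textbf{Step 1: a typical round loses no information.}
On the reference stream, let $\sigma_j$ be the state after round $j$, with
$\sigma_0$ the state after the preambles. Let $Y_j=(W_{j+1},\dots,W_h)$ and
$\phi_j=I(\sigma_j;Y_j)$, so that $\phi_0\le s$ and $\phi_h=0$. The plan $W_j$ is
independent of $Y_j$, and $\sigma_j$ is a function of $(\sigma_{j-1},W_j)$. The
chain rule therefore gives
\begin{equation}\label{eq:drop}
 \phi_{j-1}-\phi_j=I(\sigma_{j-1};W_j)+I(\sigma_{j-1},W_j\,;\,Y_j\mid\sigma_j).
\end{equation}
Let $\mu_j$ be the law of $\sigma_{j-1}$. Let $K_j(\rho)$ be the law of $Y_j$
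given $\sigma_j=\rho$, chosen arbitrarily if this event has probability $0$. For
a plan $W$, let $e_j(W)$ be the distance between these two laws:
\begin{enumerate}
\item[(i)] the law of $(\sigma_{j-1},Y_j)$ given $W_j=W$;
\item[(ii)] the law of $(\sigma,Y)$, where $\sigma\sim\mu_j$ and
$Y\sim K_j(\sigma\cdot\rnd(W))$.
\end{enumerate}
The right side of~\eqref{eq:drop} is the Kullback--Leibler divergence of (i) from
(ii), averaged over $W$. Summing over $j$ and using Pinsker's inequality, we get
$\EE_{j,W}\,e_j(W)\le\delta$. This average is still small if we condition on any
one option.

From now on $j$ is uniform, $\sigma\sim\mu_j$, and $D,X,i,\lambda$ are
independent of both. Put
\[
 \Phi_A(Z')=K_j(\sigma\cdot\ord{Z'}_A),\qquad \Phi=\Phi_\emptyset .
\]
For two random distributions, we write $P\approx P'$ if $\EE\|P-P'\|$ is small.
Law (i) depends only on the preamble of $W$. Applying the triangle inequality to
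two options with the same preamble, we obtain
\begin{align}
 \Phi_{A_\alpha}(Z)&\approx\Phi(Z) &&\text{for all }\alpha,\label{eq:order0}\\
 \Phi(Z_{i\to r})&\approx\Phi(Z_{i\to r'}) &&\text{for all }r,r'\in R.\label{eq:legal}
\end{align}

\medskip\noindent\textbf{Step 2: arbitrary contents.}
Fix $\alpha$ and condition on $j,\sigma,\lambda$. Run the machine from $\sigma$
on $\ord{Z'}$ and on $\ord{Z'}_{A_\alpha}$. The two streams split into $3k$
segments, each of which depends on one column of $Z'$. Let $\Gamma(Z')$ be the
list of states at the ends of the segments. This function is rectangular and has
at most $2^{3ks}$ values.

The number $\|\Phi_{A_\alpha}(Z')-\Phi(Z')\|\in[0,1]$ is a function of
$\Gamma(Z')$. By~\eqref{eq:order0}, its overall expectation is small for $Z'=Z$.
It is then small for $Z'=Z_{i\to\emptyset}$, which is $Z$ conditioned on $X_i=0$.
By Claim~\ref{clm:hide}, it is small for $Z'=Z_{i\to w}$. Conditioning on
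$\lambda_i$ costs a factor $Q+1$, so
\begin{equation}\label{eq:order}
 \Phi_{A^i_\alpha}(Z_{i\to w})\approx\Phi(Z_{i\to w})
 \qquad\text{for all $\alpha$ and all $w\subseteq T$.}
\end{equation}
Let $\omega=(j,\sigma,D,i,\lambda)$, and let $\midd_\alpha(Z')$ be the state
reached from $\sigma$ on the first part of $\ord{Z'}_{A^i_\alpha}$. The state
after the first part of $\ord{Z'}_{A_\alpha}$ is an entry of $\Gamma(Z')$. So
Claim~\ref{clm:hide} and the same conditioning give, for all $\alpha$ and $w$,
\begin{equation}\label{eq:mid}
 \mathrm{Law}\bigl(\midd_\alpha(Z_{i\to w})\mid\omega\bigr)\approx
 \mathrm{Law}\bigl(\midd_\alpha(Z_{i\to\emptyset})\mid\omega\bigr).
\end{equation}

\medskip\noindent\textbf{Step 3: registers.}
Given $\omega$, \emph{register} $(\tau,p)$ is the set of gadgets $b\ne i$ with
$D_b=\tau$ and $\lambda_b=p$, where $p\in[Q]$. The registers are disjoint. The
state $\midd_{\tau,p}(Z_{i\to w})$ depends only on whether $\tau\in w$ and on the
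bits $X_b$ of this register.

Take an optimal coupling of the two laws in~\eqref{eq:mid}, for $\alpha=(\tau,p)$
and $w=\{\tau\}$, and lift it to the bits of the register. This gives two strings
$X^0_{\tau,p}$ and $X^1_{\tau,p}$, each uniform given $\omega$, such that the
following holds except with small probability:
\begin{quote}
the state $\midd_{\tau,p}$ is the same when the target has token $\tau$ and the
register holds $X^0_{\tau,p}$ as when the target lacks $\tau$ and the register
holds $X^1_{\tau,p}$.
\end{quote}
Draw these pairs independently given $\omega$, and draw independent uniform bits
for the gadgets that are in no register.

For $y\in\{0,\dots,Q\}^T$, let $Z^y$ be the set $Z$ obtained when register
$(\tau,p)$ holds $X^1_{\tau,p}$ for $p\le y_\tau$, and $X^0_{\tau,p}$ for
$p>y_\tau$. For each fixed $y$, the pair $(\omega,Z^y)$ has the same law as
$(\omega,Z)$. Hence~\eqref{eq:legal} and~\eqref{eq:order} hold for $Z^y$. We
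abbreviate
\[
 [w,y]=\Phi(Z^y_{i\to w}).
\]

Suppose that $\tau\notin w$ and $p=y_\tau+1\le Q$. Order the two sets
$Z^y_{i\to w\cup\{\tau\}}$ and $Z^{y+\{\tau\}}_{i\to w}$ using $A^i_{\tau,p}$.
Their first parts lead to the same state except with small probability, and their
second parts are identical. By~\eqref{eq:order},
$[w\cup\{\tau\},y]\approx[w,y+\{\tau\}]$. Moving the tokens one at a time, we get
\begin{equation}\label{eq:transfer}
 [w,y]\approx[\emptyset,y+w]
 \qquad\text{whenever }y,\ y+w\in\{0,\dots,Q\}^T.
\end{equation}
Together with~\eqref{eq:legal}, this gives
$[\emptyset,y+r]\approx[\emptyset,y+r']$ for $r,r'\in R$, as long as $y$, $y+r$
and $y+r'$ are in range. Let $\bar y$ have all entries equal to $q+3$. Applying
the last fact at most $q$ times keeps all vectors in range and shows that
\begin{equation}\label{eq:lattice}
 [\emptyset,\bar y+x]\approx[\emptyset,\bar y+x']
 \qquad\text{whenever }\|x\|_\infty\le2\text{ and }x\equiv_q x'.
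\end{equation}

\medskip\noindent\textbf{Step 4: the protocol.}
The public coins provide $\omega$ and all the bits drawn in Step~3. Alice sends
\[
 \rho_w=\sigma\cdot\ord{Z^{\bar y}_{i\to w}}_{A^i_0}.
\]
Bob draws plans $Y\sim[r_*,\bar y-u]$ for the blocks after $j$. He runs their
rounds from $\rho_w$, and outputs $(j,i)$ and the resulting state. Let
$\Psi(w,u)$ be the law of $(j,i,\rho_w,Y)$.

We first compare $\Psi(v,0)$ with the real run on $\Theta[v]$. Given $j$ and the
draws for block $j$, the real state before round $j$ and the real later plans
follow law (i), for the plan $W$ of the second kind with content $r_*$. The pair
$(\sigma,Y)$ in $\Psi(v,0)$ follows law (ii) for the same plan. Both processes
then read the same round. By Step~1, the output law for $(v,0)$ is at small
distance from $\Pi(v)$. It remains to compare $\Psi(w,u)$ with $\Psi(v,0)$.

Let $x=r_*-u-w$, so that $\|x\|_\infty\le2$. By~\eqref{eq:transfer}
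and~\eqref{eq:order},
\[
 [r_*,\bar y-u]\approx[\emptyset,\bar y+r_*-u]\approx[w,\bar y+x]
 \approx\Phi_{A^i_0}(Z^{\bar y+x}_{i\to w}).
\]
So we may draw $Y$ from the last distribution, at a small cost. Now both $\rho_w$
and the law of $Y$ are computed by starting from the state
$\midd_0(Z^{\bar y}_{i\to w})$ and reading register tokens only. Given $\omega$,
this state is independent of the registers, and nothing else depends on $w$ once
$x$ is fixed. By~\eqref{eq:mid}, we may replace this state by
$\midd_0(Z^{\bar y}_{i\to\emptyset})$ at a small cost. Using~\eqref{eq:order}
once more, we find that $\Psi(w,u)$ is at small distance from the law of
\[
 (j,\ i,\ \rho_\emptyset,\ Y)\qquad\text{with }Y\sim[\emptyset,\bar y+x].
\]
The same holds for $\Psi(v,0)$, with $x'=r_*-v$ in place of $x$. If
$v\equiv_q w+u$ then $x\equiv_q x'$, and~\eqref{eq:lattice} finishes the proof.
\end{proof}

\section{A Dichotomy for Irreducible Languages}
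\label{sec:irr}

We first apply the lemma to languages for which the affine closure gives the
whole answer. A language is \emph{irreducible} if it is the set of labels of the
walks in a finite, strongly connected, edge-labeled graph $G$. These are the
languages of irreducible sofic shifts. Fix a vertex $o$ of $G$, and let $C_m$ be
the set of labels of the closed walks of length $m$ at $o$.

\begin{theorem}\label{thm:irr}
Let $L$ be irreducible. If $\overline{C_m}\subseteq L$ for all $m\ge1$, then
$\RS_L(n)=O(\log n)$. Otherwise $\RS_L(n)=\Omega(\sqrt n)$.
\end{theorem}

\begin{proof}
For each vertex $p$, fix the label $\alpha_p$ of a walk from $o$ to $p$, and the
label $\beta_p$ of a walk from $p$ to $o$. Suppose that the condition holds. Then
$w\in L$ if and only if, for some vertices $p,p'$, the word $\alpha_pw\beta_{p'}$
lies in $\overline{C_m}$, where $m$ is its length. The forward direction is
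clear, and the converse holds because $L$ is closed under taking factors. We run
these constantly many tests in parallel using Lemma~\ref{lem:hash}.

Now let $t\in\overline{C_m}\setminus L$. Take $R=C_m$, let $T$ be the union of
$R$, and fix $r\in R$. Then $t\subseteq T$, and $t\equiv_q r$ for some constant
$q$. Let $h=\lfloor\sqrt{n/m}\rfloor$. Consider the words of length $n$ made of
$h^2$ gadgets followed by a prefix of $rrr\cdots$. Stream the gadgets according
to Lemma~\ref{lem:lin}, and the padding last. With $\Theta[r]$ the word is always
in $L$. With $\Theta[t]$ it never is, since it has $t$ as a factor. For each
machine, the two acceptance probabilities differ by $O(\sqrt{s/h})$. For a
correct algorithm they differ by at least $1/3$ on average over its machines.
Hence $s=\Omega(h)$.
\end{proof}

The same argument classifies the problem of checking one fixed relation many
times. Here the criterion is a finite computation.

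\begin{corollary}\label{cor:block}
Let $C\subseteq\Sigma^m$. If $\overline C=C$, then $\RS_{C^*}(n)=O(\log n)$.
Otherwise $\RS_{C^*}(n)=\Omega(\sqrt n)$ on the lengths divisible by $m$.
\end{corollary}

\begin{proof}
Projecting onto one block maps $\overline{C^N}$ into $\overline C$. So if $C$ is
closed then $C^N$ is closed, and Lemma~\ref{lem:hash} applies. Otherwise, repeat
the lower bound above with $R=C$ and $t\in\overline C\setminus C$.
\end{proof}

\begin{example}\label{ex:group}
Let $H$ be a finite group, and let $C\subseteq H^3$ be the set of triples with
product $1$. If $H$ is Abelian, then $C$ is closed. Otherwise, take an equation
$\phi_1(x)+\phi_2(y)+\phi_3(z)=g$ that holds on $C$, normalized so that
$\phi_i(1)=0$ for each $i$. Then $g=0$ and $\phi_2(x)=\phi_1(x)=-\phi_3(x^{-1})$,
so $\phi_1$ is a homomorphism. Hence $(c,1,1)\in\overline C\setminus C$ for every
commutator $c\ne1$. Thus $C^*$ has complexity $O(\log n)$ if $H$ is Abelian, and
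$\Omega(\sqrt n)$ otherwise.

No fixed two-party partition of the positions proves this. In a triple that is
split between two players, one player has a single entry and the other can
compute what that entry should be. The whole problem is then one equality test,
which has a randomized one-way protocol with $O(\log n)$ bits.
\end{example}

\section{General Regular Languages}
\label{sec:general}

We now show that general regular languages behave very differently. For a
polynomial $P(\ell,x_1,\dots,x_k)$ with integer coefficients, let $f_P(n)$ be the
largest $\ell$ such that $P$ has a zero $(\ell,x_1,\dots,x_k)$ whose coordinates
are all positive integers at most $n$. Let $f_P(n)=0$ if there is no such zero.

\begin{theorem}\label{thm:main}
Given $P$, one can compute a finite automaton for a language
$L_P\subseteq\{0,1\}^*$ such that, for some constant $c>0$ depending on $P$,
\[
 \RS_{L_P}(n)=\Omega\bigl(f_P(n^c)\bigr)
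 \qquad\text{and}\qquad
 \RS_{L_P}(n)=O\bigl(f_P(n)+\log n\bigr).
\]
\end{theorem}

Here is the idea. A word contains an instance of set disjointness on an interval
of length $\ell$. Local rules force every intersection to come with an
\emph{excursion}, a sequence of runs whose lengths are arbitrary. Slack bits turn
the local rules into linear equations, which are cheap to check. The excursion is
also visible to a few linear tests, unless its run lengths encode a zero of $P$
with first coordinate $\ell$. If no such zero fits in the word, linear tests
therefore decide membership. If one fits with room to spare,
Lemma~\ref{lem:lin} hides the excursion, and the algorithm has to solve
disjointness.

\paragraph*{Encoding the equation.}
We first replace $P=0$ by a system in positive integer unknowns $d_1,\dots,d_e$,
with $e\ge3$ and with $d_1+d_2$ standing for $\ell$. Each condition of the system
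is either \emph{linear}, of the form $\sum_i\alpha_id_i=0$, or a \emph{squaring},
of the form
\[
 d_i=d_{i+1}\quad\text{and}\quad d_i^2=d_{i'} .
\]
To do so, write $P=0$ as an equality between two nonzero polynomials with
positive coefficients, and introduce an unknown for each subterm. The constant
$1$ is defined by $d^2=d$, and products by $2xy=(x+y)^2-x^2-y^2$. Each squaring
gets two fresh consecutive copies of its argument.

Every solution of the system contains a zero of $P$ with $\ell=d_1+d_2$.
Conversely, every positive zero with $\ell\ge2$ extends to a solution, for every
way of writing $\ell=d_1+d_2$. The values $d_3,\dots,d_e$ do not depend on this
split, and are polynomially bounded in the largest coordinate of the zero.

An \emph{excursion} with \emph{durations} $d_1,\dots,d_e$ is a sequence
$(\varphi_j)$ of the form $0\cdots0\,1^{d_1}2^{d_2}\cdots e^{d_e}\,0\cdots0$. An
integer sequence $(y_j)$ is \emph{balanced} if $\sum_jy_j=\sum_jjy_j=0$. Writing
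$\mathbf 1[\cdot]$ for indicators, put
\[
 \mathrm{in}_i=\mathbf 1[\varphi_j=i],\qquad
 \mathrm{len}_i=\mathbf 1[\varphi_{j-1}=i]-\mathbf 1[\varphi_j=i].
\]
For each condition $\nu$, define a function $\gamma_\nu(\varphi_{j-1},\varphi_j)$
by
\[
 \gamma_\nu=\sum_i\alpha_i\,\mathrm{len}_i\quad\text{(linear)},\qquad
 \gamma_\nu=\mathrm{in}_{i+1}-\mathrm{in}_i-\mathrm{len}_{i'}\quad\text{(squaring)}.
\]
Note that $\gamma_\nu(0,0)=0$. Along an excursion we have
$\sum_j\mathrm{len}_i=0$ and $\sum_jj\cdot\mathrm{len}_i=d_i$. For a squaring,
$\sum_j\gamma_\nu=d_{i+1}-d_i$, and if this is zero then
$\sum_jj\gamma_\nu=d_i^2-d_{i'}$. In both cases, \emph{$\gamma_\nu$ is balanced
along the excursion if and only if the durations satisfy $\nu$.}

\paragraph*{The language.}
A word is read as a sequence of \emph{cells} of a fixed width, followed by a
remainder that is shorter than a cell and is ignored. Cell $j$ has the following
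\emph{data bits}.
\begin{itemize}
\item Three \emph{inner bits} $z_j,a_j,b_j$. All other bits of the cell,
including the slack bits below, are \emph{outer}.
\item For each $i\in[e]$, a pair of bits whose product is the $i$-th \emph{phase
bit}.
\item For each condition $\nu$, a pair of bits whose product is denoted
$\eta^\nu_j$.
\item For each condition $\nu$, a group of \emph{positive} bits and a group of
\emph{negative} bits, each of size $2+\max|\gamma_\nu|$. The integer $y^\nu_j$ is
the sum of the positive bits minus the sum of the negative bits.
\end{itemize}
Storing the phase bits and the $\eta^\nu_j$ as products keeps them out of reach
of linear tests. A cell is \emph{blank} if all its data bits are $0$, and cells
$0$ and $-1$ are taken to be blank. The following rules concern the data bits of
the \emph{window} formed by cells $j-2,j-1,j$.
\begin{enumerate}
\item[(R1)] In each cell at most one phase bit is $1$. Its index is the
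\emph{phase} $\varphi_j$, and $\varphi_j=0$ if there is none. Modulo $e+1$, the
phase $\varphi_j$ is $\varphi_{j-1}$ or $\varphi_{j-1}+1$.
\item[(R2)] If $\varphi_j\in\{1,2\}$ then $z_j=1$. If $\varphi_j\ge3$ then
$z_j=0$. If $(\varphi_{j-1},\varphi_j)=(0,1)$ then $z_{j-1}=0$.
\item[(R3)] We have $a_j,b_j\le z_j$. If $a_j=b_j=1$ then $\varphi_j\ne0$.
\item[(R4)] If $(\varphi_{j-1},\varphi_j)=(1,2)$ then $a_j=b_j=1$.
\item[(R5)] For each $\nu$, we have
$y^\nu_j=\eta^\nu_j-2\eta^\nu_{j-1}+\eta^\nu_{j-2}+\gamma_\nu(\varphi_{j-1},\varphi_j)$.
\end{enumerate}

Let $g$ be the number of data bits in a window. For each $\beta\in\{0,1\}^g$ that
violates a rule, every cell $j$ also has a group of $2g$ \emph{slack bits},
subject to the \emph{slack equation}
\[
 \text{sum of the group}
 =2\cdot\mathrm{dist}(\text{window ending at }j,\ \beta)-1,
\]
where $\mathrm{dist}$ is the Hamming distance. This is a linear equation in the
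bits of the word. It has no solution if the window equals $\beta$. Otherwise its
right side lies between $1$ and $2g-1$. So the slack bits can be chosen correctly
exactly when the data bits obey the rules.

A word is \emph{well formed} if all slack equations hold, its last two cells are
blank, and the cells with $z_j=1$ form a possibly empty interval, the \emph{inner
interval}. We let $L_P$ be the set of well-formed words in which all phases are
$0$. This language is regular, and an automaton for it can be computed from $P$.

\begin{claim}\label{clm:shape}
Let $w$ be well formed.
\begin{enumerate}
\item If $w\in L_P$, then every $y^\nu$ is balanced and no cell has $a_j=b_j=1$.
\item If $w\notin L_P$, then its phases form one excursion, the inner interval
has length $d_1+d_2$, and some cell has $a_j=b_j=1$. The sequences $y^\nu$ are
all balanced if and only if the durations solve the system.
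\end{enumerate}
\end{claim}

\begin{proof}
The sequence $\eta^\nu$ vanishes before the first cell and on the last two cells,
so its second difference is balanced. By (R5), $y^\nu$ is balanced if and only if
$\gamma_\nu$ is. With (R3), this gives the first item.

For the second item, (R1) and the blank cells at both ends force the nonzero
phases to come in complete runs through $1,\dots,e$. By (R2), phases $1$ and $2$
of such a run form a maximal interval of cells with $z_j=1$. There is only one
such interval, so there is only one run. Rule (R4) gives the cell with
$a_j=b_j=1$. The last assertion is the property of $\gamma_\nu$ shown above.
\end{proof}

\paragraph*{Upper bound.}
Let $f=f_P(n)$. The algorithm runs three tests in parallel and accepts if they
all pass.
\begin{enumerate}
\item It tests that the word is well formed. The slack equations are checked with
Lemma~\ref{lem:hash}, and the last two cells with a flag. For the inner interval,
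it keeps the number $\ell$ of cells with $z_j=1$ and their least and greatest
indices.
\item It tests that each $y^\nu$ is balanced, by computing the two sums exactly.
\item It keeps two arrays of $f$ bits, in which it marks the residues modulo $f$
of the cells with $a_j=1$ and of the cells with $b_j=1$. This test fails if
$\ell\le f$ and some residue is marked in both arrays. It is skipped if $f=0$.
\end{enumerate}
This takes $O(f+\log n)$ bits. For a well-formed word with $\ell\le f$, the third
test fails exactly when some cell has $a_j=b_j=1$. So every word of $L_P$ is
accepted. A word that is not well formed is rejected with probability at least
$2/3$. Finally, suppose that $w\notin L_P$ is well formed and passes the second
test. By Claim~\ref{clm:shape}, it encodes a zero of $P$ with first coordinate
$\ell$ and all coordinates at most $n$. Then $\ell\le f$, and the third test
fails. This proves the upper bound of Theorem~\ref{thm:main}.

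\paragraph*{The lattice of legal gadgets.}
For the lower bound, gadgets have $m$ cells. Fix a well-formed word $o$ of $m$
blank cells. Call a word of $m$ cells \emph{quiet} if it is in $L_P$, its inner
bits are all $0$, and it agrees with $o$ outside some five consecutive cells.
There are $O(m)$ quiet words. Here and below, constants may depend on $P$.

The next claim says that the linear tests above are essentially the only ones
that all quiet words pass. In it, words are viewed as vectors of bits, and
$y^\nu$ is extended linearly to integer vectors.

\begin{claim}\label{clm:lattice}
Let $\xi$ be an integer vector indexed by the bits of $m$ cells, with entries in
$[-2,2]$. Suppose that $\xi$ vanishes on the inner bits and on the data bits of
the last two cells, that it satisfies the homogeneous slack equations, and that
every $y^\nu(\xi)$ is balanced. Then $\xi$ is a sum of $O(m^3)$ differences of
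quiet words.
\end{claim}

\begin{proof}
Starting from $o$, each of the following changes to the data bits respects the
rules. After adjusting the slack bits, it gives a quiet word.
\begin{enumerate}
\item[(a)] For some $j\le m-4$ and some $\nu$, set $\eta^\nu_j=1$, and set
$y^\nu$ to $1,-2,1$ in cells $j,j+1,j+2$.
\item[(b)] In a cell $j\le m-2$, set one positive and one negative bit of the
same $y^\nu_j$.
\item[(c)] In a cell $j\le m-2$, set one bit of one pair. Its product stays $0$.
\end{enumerate}
Each of these words differs from $o$ in $O(1)$ bits.

Write $y=y^\nu(\xi)$ and $U_j=\sum_{i\le j}(j-i+1)y_i$. Then $y$ is the second
difference of $U$, and $|U_j|=O(m^2)$. Since $y$ is balanced and supported on
$[m-2]$, the sequence $U$ is supported on $[m-4]$. For every $j$ and $\nu$,
subtract from $\xi$ the difference between word (a) and $o$, multiplied by $U_j$.
This uses $O(m^3)$ differences. It leaves a vector of $\ell_1$-norm $O(m^3)$ on
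which every $y^\nu_j$ is zero.

The differences given by (b) now clear the positive and negative bits, and those
given by (c) clear the pairs. This takes $O(m^3)$ more steps. What remains has
$\ell_1$-norm $O(m^3)$, is supported on the slack bits, and still satisfies the
homogeneous slack equations. So it sums to zero on each group.

In $o$, each group contains both a $0$ and a $1$, and any rearrangement of one
group gives a quiet word. Hence, for any two bits of a group, the difference of
their unit vectors is a difference of quiet words. These differences clear the
rest.
\end{proof}

Let $R$ be the family of the outer parts of the quiet words, viewed as sets of
(position, bit) tokens, and let $T$ be its union. By (b), (c) and the
rearrangements, $T$ contains every token at an outer position, except for the
value $1$ at data bits of the last two cells. The token vector of a binary word
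is an affine function of its bit vector. So any linear relation between bit
vectors whose coefficients sum to zero also holds between token vectors.

\paragraph*{Lower bound.}
We reduce from set disjointness. On a universe of size $\ell-1$, every
public-coin protocol for this problem with error at most $2/5$ needs
$\Omega(\ell)$ bits~\cite{KS,Raz}.

Let $\ell=f_P(n^c)$, for a constant $c>0$ chosen below. We may assume that $\ell$
exceeds any fixed constant, since at least one bit is needed in any case. Fix a
corresponding solution $d_3,\dots,d_e$ of the system, and let
$m=\ell+d_3+\dots+d_e+3$. Then $m\le n^{O(c)}$.

For $A,B\subseteq\{2,\dots,\ell\}$, we define a well-formed word $t(A,B)$ of $m$
cells. Its inner interval is $[\ell]$, and its bits $a_j$ and $b_j$ indicate $A$
and $B$.
\begin{itemize}
\item If $A\cap B=\emptyset$, all other data bits are $0$.
\item Otherwise, an excursion starts at cell $1$, phase $2$ starts at cell
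$\min(A\cap B)$, and the later durations are $d_3,\dots,d_e$. We take
$\eta^\nu=0$ and $y^\nu=\gamma_\nu$.
\end{itemize}
The slack bits are any solution of their equations. In both cases every $y^\nu$
is balanced. Claim~\ref{clm:lattice} therefore applies to
\[
 \xi=t(A,B)-t(A,\emptyset)-t(\emptyset,B)+t(\emptyset,\emptyset).
\]
Let $v$, $w$ and $u$ be the outer token vectors of $t(A,B)$, of
$t(A,\emptyset)$, and of $t(\emptyset,B)-t(\emptyset,\emptyset)$. Then
$v,w\subseteq T$, $u\in\{-1,0,1\}^T$, and
\[
 v\equiv_q w+u\qquad\text{with }q=O(m^3)\text{ independent of }A,B.
\]
Note that $w$ depends only on $A$, and $u$ only on $B$.

Take an algorithm for $L_P$ with $s$ bits. If $s>\ell$ we are done, so assume
$s\le\ell$. In Lemma~\ref{lem:lin} we have $\kappa=O(m^3)$. Choosing
$h=\lceil225\,\kappa^{2c_0}\ell\rceil$ gives $\varepsilon\le1/15$. Since
$h^2m\le n^{O(c)}$, for small enough $c$ and large $n$ the $h^2$ gadgets fit in a
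word of length $n$. We fill the rest of the word with well-formed blank cells and
a remainder.

Put $t(A,B)$ at the target, and put the quiet words chosen by the template at the
other gadgets. Every gadget ends with two blank cells, so the whole word is well
formed. It is in $L_P$ if and only if $A\cap B=\emptyset$. We stream it in three
stages:
\begin{enumerate}
\item the outer bits of the gadgets, as in $\Theta[v]$;
\item all remaining positions except the bits $a_j$ of the target;
\item the bits $a_j$ of the target.
\end{enumerate}
The word and the order are independent of the coins of the algorithm, so it errs
with probability at most $1/3$.

Now let Alice hold $A$ and Bob hold $B$. They draw a machine with public coins
and simulate the first stage with the protocol of Lemma~\ref{lem:lin}. Both know
the target. The letters of the second stage depend only on the target and on $B$,
so Bob reads them and sends the state to Alice. She reads the third stage and
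answers. This protocol solves disjointness with $2s$ bits and error at most
$1/3+1/15=2/5$. Hence $s=\Omega(\ell)$, which completes the proof of
Theorem~\ref{thm:main}.\qed

\paragraph*{Infinitely many regimes.}
The two bounds of Theorem~\ref{thm:main} match whenever $f_P(n)=\Omega(\log n)$
and $f_P(n^c)=\Theta(f_P(n))$.

\begin{corollary}\label{cor:regimes}
The following hold for regular languages over $\{0,1\}$.
\begin{enumerate}
\item For every rational $\alpha>1$, some language $L$ has
$\RS_L(n)=\Theta\bigl((\log n/\log\log n)^\alpha\bigr)$.
\item For every $\beta>0$, some language $L$ has $\RS_L(n)=O(n^\beta)$ and
$\RS_L(n)=n^{\Omega(1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the second item, take $P=x-\ell^k$ with an integer $k\ge1/\beta$. Then
$f_P(n)=\lfloor n^{1/k}\rfloor$.

For the first item, we use standard facts on the Pell equation
$x^2-(a^2-1)y^2=1$ with $a\ge2$; see~\cite{Dav}. Its positive solutions are given
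by $x_r+y_r\sqrt{a^2-1}=(a+\sqrt{a^2-1})^r$ for $r\ge1$. They satisfy
$y_r\equiv r\pmod{a-1}$ and $a^r\le x_r\le(2a)^r$. Write $\alpha=k/k'$ and take
\[
 P=\bigl(\ell^{k'}+\mu-\lambda^k-1\bigr)^2
  +\bigl(x^2-((\lambda+1)^2-1)(\lambda v)^2-1\bigr)^2 .
\]
The first square can be made to vanish with $\mu\ge1$ exactly when
$\ell\le\lambda^\alpha$. The second vanishes exactly when
$(x,\lambda v)=(x_r,y_r)$ for $a=\lambda+1$ and some $r$, which must be a
multiple of $\lambda$. So the least possible $x$ is
$x_\lambda=2^{\Theta(\lambda\log\lambda)}$, and for large $\lambda$ it dominates
the other coordinates. Thus $f_P(n)=\Theta((\log n/\log\log n)^\alpha)$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\paragraph*{Undecidability.}
Theorem~\ref{thm:main} already implies that logarithmic space is an undecidable
property. Dropping one rule gives a uniform gap.

\begin{theorem}\label{thm:undec}
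Given a deterministic finite automaton for a language $L\subseteq\{0,1\}^*$, and
the promise that either $\RS_L(n)=O(\log n)$ or $\RS_L(n)=\Omega(\sqrt n)$, it is
undecidable which case holds.
\end{theorem}

\begin{proof}
It is undecidable whether an integer polynomial has a zero in positive
integers~\cite{Mat,Dav}. Given such a polynomial $P$, regard $\ell$ as an extra
variable that does not occur in it. Define $L$ like $L_P$, but without rule (R4).
Claims~\ref{clm:shape} and~\ref{clm:lattice} remain true, except that a
well-formed word outside $L$ need not have a cell with $a_j=b_j=1$.

Suppose that $P$ has no positive zero. Then every well-formed word outside $L$
has an unbalanced $y^\nu$. The first two tests of the upper bound decide $L$ with
$O(\log n)$ bits.

Suppose now that $P$ has a positive zero. Fix a solution of the system with
$d_1=d_2=1$, and define $m$ and $t=t(\emptyset,\emptyset)$ as above, with
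$\ell=2$. Let $t'$ be a well-formed word with the same inner bits as $t$, with an
excursion of these durations starting at cell $1$, and with $\eta^\nu=0$ and
$y^\nu=\gamma_\nu$. Such a word exists because (R4) is no longer required.
Claim~\ref{clm:lattice} applies to $t'-t$, so the outer parts of $t$ and $t'$ are
related by $\equiv_q$.

This time $m$, $T$, $R$ and $q$ are constants, so we can take
$h=\Theta(\sqrt n)$. By Lemma~\ref{lem:lin}, for each machine, the laws of the
target and the state after the outer bits differ by $O(\sqrt{s/h})$ between the
two cases. The remaining letters are determined by the target and are the same in
both cases. The whole word is in $L$ when the target holds $t$, and outside $L$
when it holds $t'$. Hence $s=\Omega(\sqrt n)$.
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conc}

Randomized out-of-order membership has three regimes for monoids and a
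logarithmic-versus-polynomial dichotomy for irreducible languages. For general
regular languages it has infinitely many regimes, and no algorithm can recognize
the logarithmic one. The cause is that a small-space algorithm sees a factor only
up to a lattice, and this lattice can encode arithmetic that the automaton itself
does not perform.

Several questions remain. We do not know whether the bound $\Omega(\sqrt n)$ in
Theorems~\ref{thm:irr} and~\ref{thm:undec} can be raised to $\Omega(n)$. The
square root arises because the proof of Lemma~\ref{lem:lin} needs about $s$
rounds of about $s$ gadgets each. We have not determined the exact exponents in
the second item of Corollary~\ref{cor:regimes}, nor the finer regimes below
$\log n$. We also do not know whether the criterion of Theorem~\ref{thm:irr} is
decidable.

Finally, our construction depends on letters having fixed offsets in a cell. In
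the evaluation problem for a finite semigroup, every product of letters is itself
a letter, and the construction does not carry over as it stands. A finite and
effective classification of randomized semigroup evaluation may therefore still
exist.

\end{document}
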